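# Convex Cayley configuration spaces: a characterization in dimension three and hardness in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix the lengths of some edges of a graph, and consider the squared lengths that the remaining free edges can take in $\mathbb R^d$. When is this set convex for every choice of the fixed lengths? If all edges are free, the property is the $d$-flattenability of Belk and Connelly. Sims and Sitharam answered the question for $d=3$ and one free edge. We answer it for $d=3$ and any set of free edges, with a criterion that can be tested in polynomial time. We also disprove their three concluding conjectures, showing in particular that their theorem fails in every dimension $d\ge4$. Finally, we prove that flattenability is $\forall\mathbb R$-hard when $d$ is part of the input. The same reduction shows that Colin de Verdière's parameter $\nu$ is $\exists\mathbb R$-complete.

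## 1. Introduction

Let $H$ be a finite simple graph and $F\subseteq E(H)$. Prescribe squared lengths $\ell\ge0$ on the edges outside $F$. A *realization* is a map $p:V(H)\to\mathbb R^d$ with these lengths; points may coincide. The *Cayley configuration space* is
$$\Omega^d(H,F,\ell)=\{(|p_u-p_v|^2)_{uv\in F}: p\text{ is a realization in }\mathbb R^d\}.$$
The pair $(H,F)$ is *$d$-convex* if this set is convex for every $\ell$. For $F=\{f\}$ we write $(H,f)$, and convexity is the *single interval property*. In [16] the pair is written $(H-F,F)$, and the members of $F$ are called nonedges.

A graph is *$d$-flattenable* if all edge lengths realizable in some dimension are realizable in $\mathbb R^d$. This property is minor-closed. The minor-minimal graphs that fail it are the *$d$-forbidden minors*. An *atom* of $H$ is a maximal connected induced subgraph with no clique separator.

### Previous results

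Belk and Connelly [1, 2] proved that the 3-forbidden minors are $K_5$ and the octahedron $K_{2,2,2}$. A graph $H$ is $d$-flattenable if and only if $(H,F)$ is $d$-convex for every $F$ [17, 18]. Sitharam and Gao [17] characterized the $d$-convex pairs for $d\le2$.

A *model* in a connected graph $A$ is a partition of $V(A)$ into five or six connected *parts* whose contraction gives a graph containing $K_5$ or $K_{2,2,2}$, respectively. A vertex set is *inseparable* in $A$ if, in every model, it lies within one part. An edge is inseparable if its pair of ends is. For $d=3$ the following was known.

**Theorem SS** (Sims and Sitharam [16]). *The pair $(H,f)$ is 3-convex if and only if $f$ is inseparable in every atom containing it.*

They present this as a first step towards characterizing convex pairs $(H,F)$. They ask for a polynomial algorithm and make three conjectures for general $d$.

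- **(C1)** $(H,f)$ is $d$-convex if and only if no atom containing $f$ has a $d$-forbidden minor in which the ends of $f$ stay distinct.
- **(C2)** $H$ is a $d$-forbidden minor if and only if no edge of $H$ has the single interval property, while all edges have it after any one deletion or contraction.
- **(C3)** $(H,F)$ is $d$-convex if and only if $(H,f)$ is $d$-convex for every $f\in F$.

For fixed $d$, flattenability is decidable in polynomial time by minor testing. Realizing *given* lengths or inner products in low dimension is NP-hard [5, 13]. The complexity of flattenability itself, with $d$ in the input, is listed as open by Schaefer, Cardinal and Miltzow [14, CG-Open17], who ask whether it is NP-hard or coNP-hard.

Three related parameters will appear.

- The *Gram dimension* $\operatorname{gd}(H)$ is the least $k$ such that every positive semidefinite (PSD) matrix agrees, on the diagonal and on $E(H)$, with a PSD matrix of rank at most $k$ [9].
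- Van der Holst's $\nu^=(H)$ is the largest corank of a PSD matrix $M$ that vanishes on nonedges and has the *strong Arnold property*: no nonzero symmetric $Y$ supported on nonedges satisfies $MY=0$ [7].
- Colin de Verdière's $\nu(H)$ also requires $M$ to be nonzero on every edge [3].

### New results

**Theorem 1.** *The pair $(H,F)$ is 3-convex if and only if, for every atom $A$, the set of all ends of edges in $F\cap E(A)$ is inseparable in $A$. This can be tested in polynomial time.*

Thus every $K_5$ or $K_{2,2,2}$ model of an atom must contract all free edges of that atom into the *same* vertex.

**Theorem 2.** *For every $d\ge4$ there is a $d$-forbidden minor on $d+4$ vertices with an edge that has the single interval property. Hence (C1) and (C2) fail for every $d\ge4$. Conjecture (C3) fails for every $d\ge3$.*

Together with [16, 17], this shows that (C1) holds exactly for $d\le3$, and (C3) exactly for $d\le2$.

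The class $\exists\mathbb R\supseteq\mathrm{NP}$ consists of the problems that reduce to solvability of polynomial systems over $\mathbb R$. Their complements form $\forall\mathbb R$.

**Theorem 3.** *Each of the following is $\forall\mathbb R$-hard to decide, and hence coNP-hard, already for $d=|V(H)|-5$:*

1. *whether $H$ is $d$-flattenable;*
2. *whether $(H,f)$ is $d$-convex;*
3. *whether $\operatorname{gd}(H)\le d+1$.*

*Given $H$ and $k$, deciding $\nu(H)\ge k$ is $\exists\mathbb R$-complete, as is deciding $\nu^=(H)\ge k$.*

So, unless $\mathrm{NP}=\exists\mathbb R$, the $d$-forbidden minors have no description, uniform in $d$, with certificates checkable in polynomial time.

Theorem 1 uses Theorem SS. Theorem 3 and the examples for $d\ge4$ do not.

## 2. Standard facts

**(F1)** If $(H,F)$ is $d$-convex and $F'\subseteq F$, then $(H,F')$ is $d$-convex, because sections of convex sets are convex.

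**(F2)** Realizations of two graphs that meet in a clique can be glued if their lengths agree on that clique. Hence lengths are realizable in $\mathbb R^d$ if and only if they are realizable on each atom. Forbidden minors are therefore atoms, and graphs of treewidth at most $d$ are $d$-flattenable. If $A$ is an atom of $H$, then the neighbours of each component of $H-V(A)$ form a clique of $A$ [10].

**(F3)** For a symmetric matrix $D$ with zero diagonal, define
$$Z_D(\lambda)=-\sum_{i<j}\lambda_i\lambda_jD_{ij}\qquad\text{on the space }\sum_i\lambda_i=0.$$
By Schoenberg's criterion, $D$ is the squared-distance matrix of points $p_i\in\mathbb R^d$ if and only if $Z_D$ is PSD of rank at most $d$. In that case $Z_D(\lambda)=|\sum\lambda_ip_i|^2$.

**(F4)** If $s=\sum\kappa_jp_j$ and $\sum\kappa_j=1$, then
$$|q-s|^2=\sum_j\kappa_j|q-p_j|^2-\sum_{j<k}\kappa_j\kappa_k|p_j-p_k|^2 .$$

## 3. Proof of Theorem 1

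Throughout this section $d=3$.

### 3.1 Inseparable edges

A model is *exact* if its contraction is exactly $K_5$ or $K_{2,2,2}$. Suppose two opposite parts of a six-part model are adjacent. Then merging any two consecutive parts among the other four gives a five-part model. So we can make any model exact while keeping one prescribed part unchanged, or while keeping two prescribed parts from being merged.

Let $A$ be 2-connected, let $f=uv$ be inseparable, and let $B$ be the part containing $f$ in an exact model. A *split* is a partition of $B$ into connected sets $B_u\ni u$ and $B_v\ni v$, each having a neighbour outside $B$.

**Lemma 4.**

(a) *A split exists. In every split, $B_u$ is adjacent to exactly two of the four parts adjacent to $B$, and $B_v$ to exactly the other two. In an octahedral model these are consecutive pairs.*

(b) *Given a split, there are connected sets $S\subseteq B_u$, $T\subseteq B_v$ and vertices $s\in S$, $t\in T$ with the following properties, where $I=B\setminus(S\cup T)$ and $P=I\cup\{s,t\}$:*

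- *$P$ contains $u$, $v$ and all neighbours of $I$;*
- *the only possible edge between $S$ and $T$ is $st$;*
- *$P\cap B_u$, $P\cap B_v$ and $V(A)\setminus P$ are connected, and the last set is adjacent to both $s$ and $t$.*

(c) *If the exact model is chosen to minimize $|B|$, we may take $P=B$.*

*Proof.* (a) Take two disjoint paths from $\{u,v\}$ to $V(A)\setminus B$. Their initial segments in $B$ can be grown into a split.

Suppose $B_u$ is adjacent to at least three of the four parts. Add $B_v$ to the part that $B_u$ misses, or to any other part adjacent to $B_v$ if none is missed. The resulting model separates $u$ from $v$, a contradiction. By symmetry, the four parts are divided two and two.

If these were opposite pairs in an octahedral model, we could merge each of $B_u,B_v$ into one of its two neighbouring parts. This would give a five-part model separating $u$ from $v$.

(b) Let $X$ be the set of vertices of $B_u$ with a neighbour outside $B$. Let $Y$ be the set of those with a neighbour in $B_v$. Two disjoint $X$–$Y$ paths in $A[B_u]$ could be grown into a partition of $B_u$ into connected sets $U_1\ni u$ and $U_2$. Then $(U_1,U_2\cup B_v)$ would be a split violating (a).

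By Menger's theorem, some vertex $s$ therefore meets every $X$–$Y$ path in $A[B_u]$. Let $S$ consist of $s$ and the components of $A[B_u]-s$ that meet $X$. Then $X\subseteq S$ and $S\cap Y\subseteq\{s\}$, and every component of $A[S]-s$ has a neighbour in the connected set $V(A)\setminus B$. Define $t$ and $T$ symmetrically. The stated properties follow.

(c) Suppose $|X|\ge2$. Then there are distinct $x,y\in X$, one adjacent to each of the two parts neighbouring $B_u$. Root a spanning tree of $B_u$ at $u$, and name $x,y$ so that $y$ is not a descendant of $x$. Move $x$ and its descendants into the part chosen for $x$. This gives a model with a smaller part containing $f$, a contradiction. So $|X|=1$ and we may take $S=X$. The same holds for $T$. ∎

Write $P^+$ for $A[P]$ with the edge $st$ added if absent. It is $K_2$ or 2-connected. Lemma 4(b) gives the following.

**(L)** *A model of $P^+$ extends to a model of $A$ by adding $V(A)\setminus P$ to the part containing $s$. The same holds with $t$ in place of $s$.*

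A model of a connected subgraph extends to any connected graph containing it, by growing the parts. Hence Theorem SS implies:

**(S)** *If $f$ is inseparable in a connected graph $H$, then $(H,f)$ is convex.*

### 3.2 Sufficiency

By (F2), $\Omega^3(H,F,\ell)$ is an intersection of cylinders over the corresponding spaces of the atoms. So it suffices to prove the following: if $A$ is $K_2$ or 2-connected, and the set $V(F)$ of ends of $F\subseteq E(A)$ is inseparable, then $(A,F)$ is convex.

We use induction on $|V(A)|$. We may assume $F\neq\emptyset$. If $A$ has no model, it is 3-flattenable and we are done. Otherwise fix $f=uv\in F$ and apply Lemma 4(c). Then $V(F)\subseteq B=P$.

We claim that $V(F)\cup\{s,t\}$ is inseparable in $P^+$. By (L), every model of $P^+$ has a part $B'\supseteq V(F)$. If $s$ or $t$ were outside $B'$, then (L) would give a model of $A$ with $B'\subsetneq B$ as a part. This contradicts minimality and proves the claim. By induction, $(P^+,F\cup\{st\})$ is convex.

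Let $R^+$ be $A-I$ with $st$ added if absent. It is obtained from $A$ by contracting $B_u$ and $B_v$. A model of $R^+$ separating $s$ from $t$ would lift to a model of $A$ separating $u$ from $v$. So $J=\Omega^3(R^+,\{st\},\ell)$ is an interval, by (S). If $st\in E(A)\setminus F$, replace $J$ by $J\cap\{\ell(st)\}$.

By gluing, $\Omega^3(A,F,\ell)$ is obtained from $\Omega^3(P^+,F\cup\{st\},\ell)$ by restricting the $st$-coordinate to $J$ and projecting to $\mathbb R^F$. It is therefore convex.

### 3.3 The obstruction with two free edges

A *double split* $W$ is obtained from $K_5$ or $K_{2,2,2}$ by replacing two vertices with edges $e_i=s_it_i$, for $i=1,2$. The four edges at each replaced vertex are divided two and two between the new ends. In the octahedron they are divided into consecutive pairs.

**Lemma 5.** *Let $W$ be a double split and $0<\theta<1$. There are lengths $\ell$ and numbers $r_1,r_2>0$ such that $\Omega^3(W,\{e_1,e_2\},\ell)$ contains*
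$$\{r_1\}\times[0,r_2]\quad\text{and}\quad[0,r_1]\times\{r_2\}$$
*and is disjoint from $[0,\theta r_1]\times[0,\theta r_2]$.*

*Proof.* We may exchange the names $s_i$ and $t_i$. Let $b_i,c_i$ be the neighbours of $t_i$ other than $s_i$. We start with a placement in the plane in which $s_i$ and $t_i$ lie at a common point $w_i$, off the line $b_ic_i$. Unsplit vertices are identified with their positions.

**Step 1: five reference vertices.** There are two cases.

*Adjacent case.* The two replaced vertices are adjacent. Choose names so that $s_1s_2$ is an edge, and let $a_i$ be the unsplit neighbour of $s_i$.

The unsplit vertices induce a triangle or, for the octahedron, two triangles sharing an edge. Place them at distinct points, not all collinear. For the octahedron, make one of the two triangles collinear. Their edge lengths then determine all their mutual distances, and each triple $a_i,b_i,c_i$ is noncollinear.

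The reference vertices are $s_1,s_2$ and three noncollinear unsplit vertices. For a vector $\lambda$ indexed by them, put $\xi_i=\lambda_{s_i}$.

*Opposite case.* The unsplit vertices form a cycle $q_1q_2q_3q_4$. Choose names so that $s_1$ is adjacent to $q_1,q_2$, the vertex $t_1$ to $q_3,q_4$, and $t_2$ to $q_3,q_j$, where $j\in\{2,4\}$. Place the $q_k$ generically, and put
$$w_1=\kappa q_1+(1-\kappa)q_2,\qquad\kappa\ne0,1.$$
The lengths of the triangle $q_1q_2s_1$ force this relation in every realization.

The reference vertices are $q_1,\dots,q_4,s_2$. Write $\lambda_k=\lambda_{q_k}$, and put $\xi_1=\lambda_3$ and $\xi_2=\lambda_{s_2}$.

In both cases, $\xi_1,\xi_2$ are coordinates on the two-dimensional space $\Lambda$ of affine dependencies of the five planar reference points.

Keep the edge lengths of $W'=W-t_1-t_2$ fixed, and change the squared distances from $s_i$ to $b_i,c_i$ by $y_i\in\mathbb R^2$. By (F4), the reference distance matrix $D$ changes by $L_1y_1+L_2y_2$. The linear maps $L_i$ depend only on the forced affine relations above. Conversely, any realization of the changed matrix gives a realization of $W'$ with these distances.

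Define an $\mathbb R^2$-valued quadratic form $\Psi_i$ by requiring that
$$y_i=2(\langle\eta,w_i-b_i\rangle,\langle\eta,w_i-c_i\rangle)$$
change $Z_D(\lambda)$ by $\langle\eta,\Psi_i(\lambda)\rangle$, for every $\eta\in\mathbb R^2$.

**Step 2: decoupling.** We choose the placement and a linear functional $x$ on the plane so that
$$x(\Psi_i(\lambda))=k_i\xi_i^2\quad(\lambda\in\Lambda),\qquad k_1,k_2\ne0.\tag{1}$$

*Adjacent case.* Let $h_i$ be the affine function equal to $1$ at $a_i$ and $0$ at $b_i,c_i$. The squared distance from $s_1$ to an unsplit vertex $q$ changes by
$$2\langle\eta,\;w_1-q-h_1(q)(w_1-a_1)\rangle .$$
This is affine in $q$. So on $\Lambda$,
$$\Psi_1=2\xi_1\big[\xi_2(w_1-w_2)-(\xi_1h_1(w_1)+\xi_2h_1(w_2))(w_1-a_1)\big],$$
and symmetrically for $\Psi_2$.

If the lines $b_1c_1$ and $b_2c_2$ differ, let a generic line meet them in $w_2$ and $w_1$, respectively. Take $x\neq0$ constant on that line. Then (1) holds with $k_i=-2h_i(w_i)\,x(w_i-a_i)\neq0$.

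If the lines coincide, then $a_1=a_2$. Choose affine coordinates in which the common line is the first axis and $a_1=(0,1)$. Take $w_1=(1,2)$ and $w_2=(-1,2)$, and let $x$ be the first coordinate. Then (1) holds with $k_1=-4$ and $k_2=4$.

*Opposite case.* Here
$$\Psi_1=-\frac{2\lambda_1\lambda_3}{\kappa}(w_1-q_3)-\frac{2\lambda_2\lambda_4}{1-\kappa}(w_1-q_4),$$
$$\Psi_2=-2\xi_2\big[\lambda_3(w_2-q_3)+\lambda_j(w_2-q_j)\big].$$
Let $\mu$ be the affine dependency of $q_1,\dots,q_4$ with $\mu_3=1$, and put $o=(q_3+\mu_jq_j)/(1+\mu_j)$. Choose $x$ with distinct values on $q_1,\dots,q_4,o$. Choose $w_1$ on the line $q_1q_2$ with $x(w_1)=x(q_4)$, and $w_2$ on the line $q_2q_4$ with $x(w_2)=x(o)$. Then $\kappa\ne0,1$, and $w_i$ is off the line $b_ic_i$.

Let $\mu'$ be the affine dependency of $q_2,q_4,w_2$ with coefficient $1$ at $w_2$. On $\Lambda$ we have $\lambda=\xi_1\mu+\xi_2\mu'$. Substitution gives (1), with
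$$k_1=-2\mu_1\,x(q_4-q_3)/\kappa\ne0,\qquad k_2=-2\mu'_j\,x(o-q_j)\ne0.$$

**Step 3: compressing the plane.** Fix $\zeta\in(0,1)$ with $(1-\zeta)^2\ge\theta(1+\zeta)^2$. Use $x$ as the first Euclidean coordinate, and multiply the second coordinate of every point by a small $\gamma>0$. This preserves $\Lambda$ and all affine relations. On $\Lambda$ we now have $\Psi_i=(k_i\xi_i^2,\gamma\psi_i)$ for fixed quadratic forms $\psi_i$. Put
$$Q_\eta=\xi_1^2+\xi_2^2+\langle\eta_1,\Psi_1\rangle+\langle\eta_2,\Psi_2\rangle .$$
Fix $\gamma$ so small that
$$Q_\eta\ge\tfrac\zeta2(\xi_1^2+\xi_2^2)\text{ on }\Lambda\quad\text{whenever }|\eta_i|\le(1-\zeta)/|k_i|\text{ for }i=1,2.\tag{2}$$

**Step 4: the lengths.** Lift two points by $\sqrt\varepsilon$ in two new orthogonal directions. In the adjacent case lift $w_1$ and $w_2$. In the opposite case lift $q_3$ and $w_2$. The forced affine relations are preserved. Let $\ell$ be the resulting lengths and $D_\varepsilon$ the reference matrix. Then
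$$Z_{D_\varepsilon}=Z_{D_0}+\varepsilon(\xi_1^2+\xi_2^2),$$
where $Z_{D_0}$ is PSD with kernel $\Lambda$.

Given a realization of $W'$ in $\mathbb R^3$, the vertices $t_i$ move independently on circles about the axes $b_ic_i$. Their radii stay bounded away from zero as $\varepsilon\to0$.

Draw the triangle $b_ic_it_i$, with its $\ell$-lengths, in the plane so that it converges to $b_ic_iw_i$. Draw $s_i$ on the same side of $b_ic_i$, at its realized distances from $b_i$ and $c_i$, and write its position as $t_i+\varepsilon\eta_i$. The distance from the realized $s_i$ to the circle of $t_i$ is then $\varepsilon|\eta_i|$. The vector $\eta_i$ determines $y_i$. Uniformly for bounded $\eta$, the reference matrix $D(\eta)$ satisfies
$$Z_{D(\eta)}=Z_{D_0}+\varepsilon Q_\eta+o(\varepsilon).$$

Take $\varepsilon$ small, and put $r_i=((1+\zeta)\varepsilon/k_i)^2$.

Suppose a realization has $|s_i-t_i|^2\le\theta r_i$ for both $i$. Then (2) applies, so $Z_{D(\eta)}$ is positive definite and has rank four. This is impossible in $\mathbb R^3$.

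Next let $\eta_2=0$ and $\eta_1=(-\tau/k_1,0)$. At $\tau=0$ the form $Z_{D(\eta)}$ is positive definite. At $\tau=1+\zeta$ it is negative on the vector of $\Lambda$ with $(\xi_1,\xi_2)=(1,0)$. At some intermediate value it is PSD and singular, so it gives a realization of $W'$ in $\mathbb R^3$.

In that realization $s_2$ lies on the circle of $t_2$, and $s_1$ is within $\sqrt{r_1}$ of the circle of $t_1$. Rotating $t_1$ and $t_2$ gives all of $\{r_1\}\times[0,r_2]$. The other segment is obtained in the same way. ∎

### 3.4 Necessity

Suppose $(H,F)$ is convex but the condition fails in an atom $A$. By (F1) and Theorem SS, every edge of $F\cap E(A)$ is inseparable in $A$. So two of these edges, $f_1$ and $f_2$, lie in different parts $B_1,B_2$ of an exact model.

Apply Lemma 4(b) to both parts, obtaining $S_i,T_i,I_i,P_i,s_i,t_i$. Contract each $S_i$ to $s_i$, each $T_i$ to $t_i$, and every other part to a vertex. The result is a double split $W$ with each edge $e_i$ replaced by $A[P_i]$. We must transfer the nonconvexity from $e_i$ to $f_i$.

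Fix $i$ and drop the index. Given lengths on $A[P]-f$, let $\mathcal R$ be the set of pairs
$$(\sigma,\phi)=(|p_s-p_t|^2,\ |p_u-p_v|^2)$$
over all its realizations. Put $g(\phi)=\max\{\sigma:(\sigma,\phi)\in\mathcal R\}$, with $\max\emptyset=-\infty$. Since $A[P]$ is connected, the maximum is attained when the set is nonempty, and $g$ is upper semicontinuous.

**Lemma 6.** *There are lengths on $A[P]-f$ and numbers $\alpha,\beta$ such that*
$$0\le g(\beta)<g(\alpha)\qquad\text{and}\qquad g\big(\tfrac{\alpha+\beta}2\big)<g(\alpha).$$

*Proof.* It suffices to make $g$ take two finite values $g(\beta)<m$. We then let $\alpha$ be a point of the closed set $\{g\ge m\}$ nearest to $\beta$.

If $I=\emptyset$, then $f=st$ and $g(\phi)=\phi$ for $\phi\ge0$. So assume $I\ne\emptyset$. Then $st\notin E(A)$, because $A$ is an atom.

By (L), $f$ is inseparable in $P^+$. So is $st$. Indeed, take two disjoint paths to $\{s,t\}$ from the ends of the other chosen free edge, and grow them into a partition of $V(A)\setminus I$ into two connected sets. Contracting these sets gives $P^+$ and turns that inseparable edge into $st$. By (S), all horizontal and vertical sections of $\mathcal R$ are therefore intervals.

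Form $A'$ from $A[P]$ by adding a triangle whose three vertices are joined to both $s$ and $t$. We check that $A'$ is an atom. Let $C$ be a clique of $A'$. It misses $s$ or $t$. Since $A-(C\cap P)$ is connected, every vertex of $A'-C$ has a path to $\{s,t\}\setminus C$. If both $s$ and $t$ survive, then $C$ avoids either $P$ or the new triangle, and they are joined through that set.

The sets $P\cap B_u$ and $P\cap B_v$, with the three new vertices, form a model of $A'$ separating $u$ from $v$. By Theorem SS, there are lengths on $A'-f$ for which the values of $\phi$ do not form an interval. Use these lengths on $A[P]-f$. The set of values just mentioned is a union of some of the intervals
$$\mathcal R_\sigma=\{\phi:(\sigma,\phi)\in\mathcal R\}.$$

Suppose $g$ had only one finite value $\sigma^*$. Sections with fixed $\phi$ are intervals, so $\mathcal R_\sigma\subseteq\mathcal R_{\sigma'}$ whenever $\sigma\le\sigma'\le\sigma^*$. Any union of these nested intervals is an interval, a contradiction. ∎

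Apply Lemma 6 for $i=1,2$. Choose $\theta\in(0,1)$ with $g_i((\alpha_i+\beta_i)/2)\le\theta g_i(\alpha_i)$ for both $i$, and apply Lemma 5. Rescale the lengths on $A[P_i]-f_i$, together with $\alpha_i$ and $\beta_i$, so that $g_i(\alpha_i)=r_i$. Give length zero to all edges inside the contracted sets. Give every remaining fixed edge of $A$ the length of its image in $W$.

By gluing, both $(\alpha_1,\beta_2)$ and $(\beta_1,\alpha_2)$ belong to $\Omega^3(A,\{f_1,f_2\},\ell)$. Their midpoint does not, since it would force $|s_i-t_i|^2\le\theta r_i$ for both $i$.

It remains to extend these two realizations to $H$ so that all edges other than $f_1,f_2$ have the same length in both. Let $K$ be a component of $H-V(A)$, and let $C$ be its clique of neighbours. By Lemma 4(a), $C$ cannot contain both $f_1$ and $f_2$. There are three possibilities.

- If $C$ is empty, place all of $K$ at any point.
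- If $C$ consists of the ends of some $f_i$, place all of $K$ at a point at distance $L$ from both ends, using the same large $L$ in both realizations.
- Otherwise some $c\in C$ is incident within $C$ to neither $f_1$ nor $f_2$. Place all of $K$ at $c$.

Thus $(H,\{f_1,f_2\})$ is not convex, contradicting (F1). This proves the characterization.

### 3.5 The algorithm

The atoms can be listed in polynomial time [10]. Two vertices of an atom are separated by some model exactly when they lie in distinct branch sets of some $K_5$ or $K_{2,2,2}$ minor. This amounts to a bounded number of rooted minor tests of fixed size, each solvable in cubic time [12]. Testing all pairs of ends of free edges in each atom completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

**Dimension three.** Let $W$ be a double split of $K_5$. It has seven vertices and twelve edges, so it has no six-part model. A five-part model must contract two edges covering the four vertices of degree three. These vertices induce a path whose only perfect matching is $\{e_1,e_2\}$. So both $(W,e_i)$ are convex by (S). But $(W,\{e_1,e_2\})$ is not convex, by Lemma 5 with $\theta=1/2$. This disproves (C3) for $d=3$.

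**Dimension $d\ge4$.** Let $H_d$ consist of a cycle $C=c_0c_1c_2c_3$ and a clique $\{y_0,\dots,y_{d-1}\}$, with $y_k$ joined to $c_k$ and $c_{k+1}$. Indices of $c$ are taken modulo four. Thus $H_4$ is the square antiprism with both diagonals of one square added.

**(a) $(H_d,E(C))$ is not $d$-convex, so $H_d$ is not $d$-flattenable.** Place the $d+2$ vertices $c_0,c_1,y_0,\dots,y_{d-1}$ affinely independently, with $|c_1-c_0|=1$. Put $c_k=c_0+k(c_1-c_0)$ for $k=2,3$. Keep the resulting lengths outside $C$, and give $C$ the squared lengths $(t,t,t,9t)$.

Equality in the triangle inequality forces the same affine relations among the $c_k$ in every realization. Each $y_k$ has prescribed distances to two of the $c_j$. By (F4), the distance matrix $D(t)$ of the $d+2$ chosen vertices is therefore determined and is affine in $t$. Conversely, a realization of $D(t)$ realizes all the lengths.

The set of $t$ for which $Z_{D(t)}$ is PSD is a compact interval with $1$ in its interior. The form is positive definite inside the interval and singular at its two ends. Hence the Cayley space in dimension $d$ meets a line in exactly two points.

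**(b) Let $f\in E(C)$, and let $G$ be a connected spanning subgraph of $H_d-f$. Then $G$ is $d$-flattenable and $(G+f,f)$ is $d$-convex.** We use only the nonedges among $c_0,\dots,c_3,y_0,\dots,y_3$. These are cyclically symmetric, so we may take $f=c_0c_1$. Put
$$N=V(H_d)\setminus\{c_0,c_1\},\qquad N_0=N\setminus\{c_2,y_1,y_2\},\qquad N_1=N\setminus\{c_3,y_2,y_3\}.$$
Let $\widehat G$ contain all pairs in $N$ except $c_2y_3$ and $c_3y_1$, and all edges from $c_i$ to $N_i$ for $i=0,1$. Then $G\subseteq\widehat G$, and each $N_i$ is a clique of size $d-1$ in $\widehat G$.

We regard realizations up to congruence, as distance matrices. We use the fact that a compact metric space is connected if it maps continuously onto a connected metric space with connected fibres.

Fix lengths on $\widehat G$ realizable in some dimension. The values of the two missing distances in $N$ for which $Z_D$ is PSD form a nonempty compact convex set $K\subset\mathbb R^2$. Since $|N|=d+2$, its realizations in $\mathbb R^d$ correspond to the singular forms. These make up either all of $K$ or, if some form is positive definite, the boundary of the planar convex body $K$. Either set is nonempty and connected.

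Given such a realization of $N$, each $N_i$ spans a flat of codimension at least two. So the possible positions of $c_i$ form a point or a sphere of positive dimension. Hence the realizations of $\widehat G$ in $\mathbb R^d$ form a nonempty connected space. In particular, $\widehat G$ and $G$ are $d$-flattenable.

Now fix lengths only on $G$. Their extensions to $\widehat G$ that are realizable in some dimension form a convex set, by (F3). The realization space of $G$ in $\mathbb R^d$ is compact and maps onto this set with connected fibres. It is therefore connected, and the squared length of $f$ ranges over an interval.

Statements (a) and (b) disprove (C3) for every $d\ge4$.

**(c) Every minor of $H_d$ with fewer vertices is $d$-flattenable.** It suffices to consider the contraction of one edge. The complement of $H_d$ contains the cycle
$$c_0\,y_2\,c_1\,y_3\,c_2\,y_0\,c_3\,y_1$$
and its chords $c_0c_2$ and $c_1c_3$. After any two vertices are deleted, a path $v_1v_2v_3v_4$ remains. A chord is needed only when the deleted vertices are antipodal on the cycle.

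So the contracted graph, on a set $V$ of $d+3$ vertices, has such a path in its complement. The bags
$$V\setminus\{v_1,v_3\},\qquad V\setminus\{v_2,v_3\},\qquad V\setminus\{v_2,v_4\}$$
form a tree decomposition of width $d$. This proves (c).

By (a), $H_d$ has a $d$-forbidden minor $M$. By (c), $M$ is a spanning subgraph. By (b), it contains every $f\in E(C)$. It is an atom, so $M-f$ is connected, and (b) shows that $(M,f)$ is $d$-convex. Since $M$ is a forbidden minor of itself with the ends of $f$ distinct, both (C1) and (C2) fail. ∎

## 5. Proof of Theorem 3

Let $H$ have $n$ vertices, and let $\Gamma$ be its complement. Consider the map
$$\Phi:(\mathbb R^3)^{V(H)}\to\mathbb R^{E(\Gamma)},\qquad\Phi(u)=(\langle u_i,u_j\rangle)_{ij\in E(\Gamma)}.$$
A *regular zero* is a point $u$ with $\Phi(u)=0$ at which the derivative is surjective. Let $U$ be the matrix with rows $u_i$. Regularity says that no nonzero symmetric $Y$ supported on $E(\Gamma)$ satisfies $YU=0$.

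We show that nonsurjectivity of $\Phi$ forces flattenability, while a regular zero of a suitable kind prevents it. We then construct graphs for which one of the two always occurs. Vector labellings of the complement were used by Kotlov, Lovász and Vempala [8] for the parameter $\mu$. Lemma 8 uses Connelly's PSD stress argument [4]. The arithmetic gadgets are von Staudt's, as in Mnëv's universality theorem [11].

We use these facts from [9]:

- $\nu(H)\le\nu^=(H)\le\operatorname{gd}(H)$;
- if $\operatorname{gd}(H)\le d+1$, then $H$ is $d$-flattenable;
- the Gram dimension of a clique sum is the maximum over its summands.

### 5.1 Two criteria

**Lemma 7.** *If $\Phi$ is not surjective, then $\operatorname{gd}(H)\le n-4$.*

*Proof.* Let $h$ lie outside the image, and let $X_0$ be positive definite. Minimize $\sum_{ij\in E(\Gamma)}h_{ij}X_{ij}$ over the PSD matrices $X$ that agree with $X_0$ on the diagonal and on $E(H)$.

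The feasible set is compact and contains a positive definite matrix. By semidefinite duality [6], there are an optimal $X$ and a PSD matrix $M$ with $MX=0$ and $M_{ij}=h_{ij}$ on $E(\Gamma)$. If $M$ had rank at most three, it would be the Gram matrix of some $u$ with $\Phi(u)=h$. So $\operatorname{rank}X\le n-4$.

For singular $X_0$, apply this to $X_0+\varepsilon I$ and pass to a convergent subsequence. ∎

**Lemma 8.** *Let $u$ be a regular zero. Then $\nu^=(H)\ge n-3$. Suppose also that some four of the $u_i$ have every triple linearly independent, and that $u_a=u_b=0$ for two isolated vertices $a,b$ of $\Gamma$. Then $(H,ab)$ is not $(n-5)$-convex.*

*Proof.* The matrix $UU^{\mathsf T}$ proves the first assertion.

For the second, each $u_i$ is in the span of the others. So there is a linear relation among the $u_i$ with all coefficients nonzero. Nonzero rescaling of the vectors preserves regular zeros, so we may assume $\sum_i u_i=0$.

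Choose points $p_i\in\mathbb R^{n-4}$ whose space of affine dependencies is exactly the column space of $U$. Let $q$ be any realization of the resulting lengths on $H-ab$, with distance matrix $D(q)$. Summing (F3) over the three columns $\lambda$ of $U$ gives
$$\sum_\lambda\Big|\sum_i\lambda_iq_i\Big|^2=-\sum_{i<j}\langle u_i,u_j\rangle D(q)_{ij}.$$
The right side involves only edges of $H-ab$. It therefore equals its value at $p$, which is zero. So the columns of $U$ are affine dependencies of $q$.

It follows that every row of $D(q)U$ equals $\sum_j|q_j|^2u_j$, and likewise for $p$. Put $Y=D(q)-D(p)$, which is supported on $E(\Gamma)\cup\{ab\}$. All rows of $YU$ are equal, and row $a$ is $Y_{ab}u_b=0$. Hence $YU=0$.

Deleting the $ab$ entries of $Y$ does not change $YU$. By regularity, $q$ and $p$ agree on all distances except possibly $ab$.

The $n-2$ points other than $p_a,p_b$ span a flat of dimension $n-6$, and neither $p_a$ nor $p_b$ lies in it. In $\mathbb R^{n-5}$ this flat is a hyperplane, and each of $a,b$ has two mirror-image positions. So $|q_a-q_b|^2$ takes exactly two values. ∎

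### 5.2 The reduction

Given integer polynomials $f_1,\dots,f_m$, it is $\exists\mathbb R$-complete to decide whether some real $x$ satisfies $f_j(x)>0$ for all $j$ [15]. Write $f_j=f_j^+-f_j^-$ with nonnegative coefficients. The system is solvable exactly when the following one is:
$$f_j^+(x)=f_j^-(x)+z_j^2,\qquad z_j\ne0\qquad(1\le j\le m).\tag{3}$$
The nonzero slack variables will give regularity.

We build a bipartite graph $\Gamma_0$ of "points" and "lines", together with a list $\mathcal I$ of vertex sets of size at most three. The list includes all singletons. A *solution* assigns vectors in $\mathbb R^3$ to the vertices so that adjacent vectors are orthogonal and every set in $\mathcal I$ is linearly independent. We read the vectors as homogeneous coordinates, so that edges express incidence.

*Frame.* Start with four points $O,E,X_\infty,Y_\infty$, and put every triple of them in $\mathcal I$. After a projective transformation, any solution has $O=(0,0)$ and $E=(1,1)$, with $X_\infty,Y_\infty$ the horizontal and vertical points at infinity.

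*Joins and meets.* To construct the join of two points or the meet of two lines, add a new vertex adjacent to both, and put the original pair in $\mathcal I$. Construct the diagonal $\Delta=OE$ and the point $D_\infty=\Delta\cap X_\infty Y_\infty$. Represent a number $t$ by $[t]=(t,t)$, so that $[0]=O$ and $[1]=E$.

*Variables.* For each variable of (3), add a point $v$ adjacent to $\Delta$, and put $\{v,D_\infty\}$ in $\mathcal I$. For a variable $z_j$, also put $\{v,O\}$ in $\mathcal I$.

*Arithmetic.* Use the following constructions, where juxtaposition denotes a join:
$$(s,t)=[s]Y_\infty\cap[t]X_\infty,\qquad[t]=(s,t)X_\infty\cap\Delta,$$
$$(s,s+t)=(0,t)D_\infty\cap[s]Y_\infty,\qquad(s,st)=O(1,t)\cap[s]Y_\infty .$$
For all real $s,t$, each join here involves two distinct points and each meet involves two distinct lines. With polynomially many operations, construct $[f_j^+(x)]$ and $[f_j^-(x)+z_j^2]$.

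*Tests.* For each $j$, construct a new vertical line through $[f_j^-(x)+z_j^2]$. Add a *test edge* between that line and $[f_j^+(x)]$.

By construction, $(\Gamma_0,\mathcal I)$ has a solution if and only if (3) does.

**Every solution is a regular zero for $\Gamma_0$.** Ignore the test edges at first. When a vertex is created, its earlier neighbours carry linearly independent vectors. So the derivative of the non-test equations is block triangular with surjective diagonal blocks, and is surjective.

Now vary one $z_j$ and update all constructed points and lines. Along this smooth curve the non-test equations and the other tests remain satisfied. The $j$th test function is a nonvanishing smooth multiple of $f_j(x)-z_j^2$. Its derivative is nonzero because $z_j\ne0$. So the full derivative is surjective.

**Enforcing the list.** Obtain $\Gamma$ from $\Gamma_0$ as follows. For every $J\in\mathcal I$ and $i\in J$, add a vertex $w_{J,i}$ adjacent to all of $J$. Also add two isolated vertices $a,b$. Let $H$ be the complement of $\Gamma$, and let $n=|V(H)|$.

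Suppose (3) is solvable. Extend a solution by assigning zero to all new vertices. Each $J$ is independent, so the derivative in $u_{w_{J,i}}$ is surjective onto the coordinates of the edges at $w_{J,i}$, and it affects no other coordinates. We therefore have a regular zero for $\Gamma$. The frame supplies the four vectors required in Lemma 8. Hence
$$\operatorname{gd}(H)\ge\nu^=(H)\ge n-3,$$
the pair $(H,ab)$ is not $(n-5)$-convex, and $H$ is not $(n-5)$-flattenable.

Suppose (3) is not solvable. Let $h$ equal $1$ on each edge from $w_{J,i}$ to $i$, and $0$ on all other edges of $\Gamma$. If $\Phi(u)=h$, then the vectors $u_{w_{J,i}}$ are dual to the vectors $u_i$, $i\in J$. So every $J$ would be independent, and $u$ would restrict to a solution. Thus $\Phi$ is not surjective. Lemma 7 gives
$$\nu^=(H)\le\operatorname{gd}(H)\le n-4.$$
Hence $H$ is $(n-5)$-flattenable and $(H,ab)$ is $(n-5)$-convex.

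This proves all the hardness assertions except the one for $\nu$.

### 5.3 The parameter $\nu$ and membership in $\exists\mathbb R$

Form $H^\triangle$ by adding, for every edge $ij$ of $H$, a new vertex $z$ adjacent to $i$ and $j$. In the unsolvable case,
$$\nu(H^\triangle)\le\max\{\operatorname{gd}(H),3\}\le n-4.$$

In the solvable case, let $M$ witness $\nu^=(H)\ge n-3$. Pad it with zeros. For each edge $ij$ add $vv^{\mathsf T}$, where $v=\mathbf e_i+t\,\mathbf e_j+\mathbf e_z$ and $t\notin\{0,-M_{ij}\}$. The resulting PSD matrix $M'$ has off-diagonal support exactly $E(H^\triangle)$. Restriction to $V(H)$ is an isomorphism from $\ker M'$ to $\ker M$.

Suppose $M'Y=0$, with $Y$ symmetric and supported on nonedges. The strong Arnold property of $M$ shows that the $V(H)\times V(H)$ block of $Y$ vanishes. The kernel isomorphism then shows that the columns indexed by $V(H)$ vanish. By symmetry and the same isomorphism, all other columns vanish too. Thus $\nu(H^\triangle)\ge n-3$.

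Finally, $\nu\ge k$ and $\nu^=\ge k$ can be expressed by existential formulas of polynomial size. Guess a factorization $M=UU^{\mathsf T}$ with $|V(H)|-k$ columns, and a left inverse of the linear map $Y\mapsto MY$ on symmetric matrices supported on nonedges. Then check the required support of $M$. This completes the proof of Theorem 3. ∎

We do not determine whether flattenability belongs to $\forall\mathbb R$, and we do not characterize the $d$-convex pairs for any fixed $d\ge4$.
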